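\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,upgreek}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthma}{Theorem A}
\newtheorem*{mainthmb}{Theorem B}
\newtheorem*{mainthmc}{Theorem C}
\newtheorem*{mainthmd}{Theorem D}
\newtheorem*{mainthme}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
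\newcommand{\frc}{\mathfrak{c}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\perfd}{_{\mathrm{perfd}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ctensor}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title{Singularities of minimal centers of perfectoid purity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Centers of perfectoid purity, splitting prime, klt type, depth}
\subjclass[2020]{14G45, 14F18, 14B05, 13A35}

\begin{abstract}
We show that the minimal center of perfectoid purity of a complete local ring is of klt type and satisfies Serre's condition $S_3$, with no Gorenstein hypothesis. The depth bound is optimal: for every prime $p$, there are minimal centers of mixed characteristic $(0,p)$ that are neither $S_4$ nor splinters. We also extend Fayolle's finiteness theorem for compatible primes to rings that are not perfectoid pure.
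\end{abstract}
\maketitle

\section{Introduction}

An $F$-finite, $F$-pure local ring of characteristic $p>0$ has finitely many centers of $F$-purity \cite{Sch10}. The smallest one, which is cut out by the splitting prime, is strongly $F$-regular \cite{AE05}. It is therefore Cohen--Macaulay, and it is of klt type by a theorem of Schwede and Smith \cite{SS10}. This mirrors Kawamata's subadjunction theorem for minimal log canonical centers \cite{Kaw98}. Fayolle \cite{Fay25} defined centers for the perfectoid pure rings of \cite{BMP24a}, and proved that the minimal one is normal. Our purpose is to find out how much more of the equal characteristic picture survives.

Let $(R,\m)$ be a complete Noetherian local ring of residue characteristic $p>0$, let $B$ be a perfectoid $R$-algebra, and let $\phi\in\Hom_R(B,R)$. An ideal $\fra\subset R$ is \emph{$\phi$-compatible} if
\[
\phi\big((\fra B)\perfd\big)\subset\fra ,
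\]
and \emph{uniformly perfectoid compatible} if this is so for all $B$ and $\phi$. We write $\sigma(R)$ for the sum of all the ideals $\phi(B)$. The ring $R$ is \emph{perfectoid pure} exactly when $\sigma(R)=R$, and its uniformly perfectoid compatible primes are then its \emph{centers of perfectoid purity}. There are finitely many by \cite[Theorem A]{Fay25}. Our first result removes the purity hypothesis.

\begin{mainthma}[Corollary \ref{finiteness}]
For any $R$, $B$ and $\phi$, only finitely many $\phi$-compatible primes fail to contain $\phi(B)$. Consequently, only finitely many uniformly perfectoid compatible primes fail to contain $\sigma(R)$.
\end{mainthma}

Every ideal containing $\phi(B)$ is trivially $\phi$-compatible, so those have to be excluded. The proof in \cite{Fay25} rests on a theorem of Enescu and Hochster about families of radical ideals \cite{EH08}, and compatible ideals need not be radical when $\phi$ is not surjective. We construct test elements instead.

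Suppose next that $R$ is normal. If $R$ is perfectoid pure and quasi-Gorenstein, \cite[Theorem B]{Fay25} says that its multiplier ideal and its log canonical centers are compatible, so that $R$ is klt if it has no nonzero center. Cai, Fayolle, Ma, Schwede, Smirnov, Tucker and Waldron have since shown that perfectoid pure pairs $(R,\Delta)$ with $K_R+\Delta$ $\Q$-Cartier are log canonical, and have extended the statement on log canonical centers to $\Q$-Gorenstein rings \cite[Theorem A and Remark 5.7]{CFM26}. In general one has to produce $\Delta$. Call an effective $\Q$-divisor $\Delta$ a \emph{boundary} if $K_R+\Delta$ is $\Q$-Cartier, and say that $R$ is \emph{of klt type} if $(R,\Delta)$ is klt for some boundary. For a divisorial valuation $v$, let $a_R(v)$ be the supremum of its log discrepancies over all boundaries.

\begin{mainthmb}[Corollary \ref{centers}, Theorem \ref{multiplier}]
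Suppose that $R$ is normal.
\begin{enumerate}
\item There is a boundary $\Delta$ whose multiplier ideal $\sJ(R,\Delta)$ is nonzero and uniformly perfectoid compatible.
\item If $a_R(v)\le0$, then the center of $v$ is uniformly perfectoid compatible. If $R$ is perfectoid pure, then $a_R(v)\ge0$ for all $v$.
\item If $0$ and $R$ are the only uniformly perfectoid compatible ideals, then $R$ is of klt type.
\end{enumerate}
\end{mainthmb}

We do not assume that log resolutions exist. When they do, the ideal we construct in (a) is the multiplier ideal of de Fernex and Hacon \cite{dFH09}. In characteristic $p$, a map $R^{1/p^e}\to R$ is itself a section of $(1-p^e)K_R$, and this is the source of the boundaries in \cite{SS10}. Our substitute is an inequality of valuations, Theorem \ref{estimate}, which we derive from almost purity.

Compatible ideals detect the failure of normality \cite[Theorem C]{Fay25}. They also detect the failure of the next Serre condition. For log canonical centers in characteristic $0$ the corresponding fact is due to Alexeev and Koll\'ar \cite{Ale08,Kol11}, and for centers of $F$-purity to Patakfalvi and Schwede \cite{PS14}.

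\begin{mainthmc}[Theorem \ref{depth}]
If $R$ is normal, every prime $\q$ with $\depth R_\q<\min(3,\dim R_\q)$ is uniformly perfectoid compatible.
\end{mainthmc}

A perfectoid pure ring has a largest proper uniformly perfectoid compatible ideal, its \emph{splitting prime} $\upbeta(R)$. The minimal center $R/\upbeta(R)$ is normal by \cite[Theorem D]{Fay25}. Theorems B and C give our main result.

\begin{mainthmd}[Theorem \ref{minimal}]
If $R$ is perfectoid pure, then $R/\upbeta(R)$ is of klt type and satisfies $S_3$. In particular, it is Cohen--Macaulay if its dimension is at most $3$.
\end{mainthmd}

The analogy with characteristic $p$ predicts more, namely that $R/\upbeta(R)$ is Cohen--Macaulay and even BCM-regular in the sense of \cite{MS21}. Relatedly, \cite[\S6.3]{Fay25} expresses the hope that the smallest nonzero compatible ideal is the BCM test ideal. All of these expectations fail.

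\begin{mainthme}[Theorem \ref{examples}]
Let $p$ be a prime and let $n\ge2$ be an even multiple of $p-1$. There is a perfectoid pure, quasi-Gorenstein, complete normal local domain $R$ of mixed characteristic $(0,p)$ such that
\[
\upbeta(R)=0,\qquad \dim R=n+1,\qquad \depth R=3,
\]
and $R$ is not a splinter.
\end{mainthme}

Thus $S_3$ cannot be replaced by $S_4$ in Theorem D, for any $p$. The smallest example is $\Z_2\llbracket x,y,z\rrbracket/(x^2+y^2+z^2-xyz-4)$.

One part of the picture is left open. We do not know whether a normal perfectoid pure ring has a single boundary $\Delta$ with $(R,\Delta)$ log canonical. Theorem B(b) only gives this in the limit.

\section{Definitions and first properties}

\begin{notation}
Throughout, $(R,\m,k)$ is a complete Noetherian local ring and $k$ has characteristic $p>0$. We make no other assumption on $k$. Completions are classical, and $q$ denotes a power of $p$. Since ideals of $R$ are closed, an $R$-linear map $B\to R$ that sends a subset into an ideal $\fra$ also sends its $p$-adic and $\m$-adic closures into $\fra$.
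\end{notation}

\subsection{Perfectoid rings}
We use the following standard results.

\begin{proposition}\label{facts}
Let $B$ be a perfectoid ring.
\begin{enumerate}
\item $B$ is reduced. Its completion along a finitely generated ideal containing $p$ is perfectoid, and so are products and $p$-completed tensor products of perfectoid $B$-algebras \cite[\S2.1.3, Proposition 2.1.11]{CS24}.
\item A finite $B$-algebra $S$ has a universal perfectoid $S$-algebra $S\perfd$. For an ideal $I$, the map $B\to(B/I)\perfd$ is onto, and its kernel is denoted $I\perfd$. If $I$ is finitely generated, then $I\perfd\subset (I\perfd)^2+p^NB$ for all $N$ \cite[Theorem 7.4, Corollary 8.14, \S10]{BS22}.
\item If $I$ has finitely many generators with compatible systems of $p$-power roots, then $I\perfd$ is the $p$-adic closure of the ideal generated by these roots \cite[\S2.1]{Fay25}.
\item There is a $p$-completely faithfully flat map from $B$ to an absolutely integrally closed perfectoid ring (Andr\'e's flatness lemma, \cite[Theorem 7.14]{BS22}).
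\end{enumerate}
\end{proposition}

By its universal property, $S\perfd$ commutes with $p$-completed base change along a map $B\to B'$ of perfectoid rings. In particular, $(IB')\perfd$ is the $p$-adic closure of $I\perfd B'$. Note also that $I\perfd$ is radical.

\subsection{Compatible ideals}

\begin{definition}
A \emph{pair} $(R,\phi)$ consists of $R$ and a map $\phi\in\Hom_R(B,R)$, where $B$ is any perfectoid $R$-algebra. Compatible ideals are defined as in the introduction, and we shorten ``uniformly perfectoid compatible'' to \emph{uniformly compatible}.
\end{definition}

The pairs of \cite{Fay25} use particular algebras $B$, but the uniformly compatible ideals are the same \cite[\S2.3]{Fay25}. Intersections of $\phi$-compatible ideals are clearly $\phi$-compatible. If $\fra$ is $\phi$-compatible, then $\phi$ descends to $\bar\phi\colon B/(\fra B)\perfd\to R/\fra$, and an ideal $\frb\supset\fra$ is $\phi$-compatible if and only if $\frb/\fra$ is $\bar\phi$-compatible.

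\begin{lemma}[{cf.\ \cite[\S2.3]{Fay25}}]\label{enlarge}
Let $(R,\phi)$ be a pair. There are an $\m$-adically complete perfectoid $B$-algebra $B'$, in which every element of $R$ has a compatible system of $p$-power roots, and an extension $\phi'\colon B'\to R$ of $\phi$ such that every $\phi$-compatible ideal is $\phi'$-compatible.
\end{lemma}
\begin{proof}
Take $B\to C$ as in Proposition \ref{facts}(d), and let $E$ be the injective hull of $k$, so that $\Hom_R(-,R)=\Hom_R(-\otimes_RE,E)$. Let $Q$ be the quotient of the $B$-module $B\otimes_RE$ by all $b\otimes\eta$ such that $b\in(\fra B)\perfd$ and $\fra\eta=0$ for some $\phi$-compatible $\fra$. Then $\phi$ induces a map $Q\to E$. As $Q$ is $p$-power torsion, $Q\to C\otimes_BQ$ is injective, so this map extends to $C\otimes_BQ$. We obtain an extension $\phi'\colon C\to R$ of $\phi$ such that $\phi'((\fra B)\perfd C)$ kills $(0:_E\fra)$, and hence lies in $\fra$, for each $\phi$-compatible $\fra$. Extend $\phi'$ by continuity to the $\m$-adic completion $B'$ of $C$. Since $(\fra B')\perfd$ lies in the $\m$-adic closure of the image of $(\fra B)\perfd C$, we are done.
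\end{proof}

\begin{lemma}[{cf.\ \cite[\S2.3]{Fay25}}]\label{roots}
Let $\fra\subset R$ be an ideal. Suppose that $\phi(y)\in\fra$ for every pair $(R,\phi)$ and every $y\in B$ such that $y^q=f$ for some $q$ and some nonzero $f\in\fra$. Then $\fra$ is uniformly compatible.
\end{lemma}
\begin{proof}
Given $\phi$, take $\phi'$ as in Lemma \ref{enlarge}. Apply the hypothesis to the maps $\phi'(b\cdot-)$ for $b\in B'$, and use Proposition \ref{facts}(c).
\end{proof}

\subsection{A tower of regular rings}

\begin{notation}\label{tower}
Suppose that $R$ is a domain of dimension $d\ge1$ with fraction field $K$. There is a complete regular local subring $(A,\n)$ over which $R$ is finite and such that $K$ is separable over $F=\Frac A$. In characteristic $0$ we take $A=C_k\llbracket x_2,\dots,x_d\rrbracket$ with $C_k$ a Cohen ring, and put $x_1=p$. In characteristic $p$ we take $A=C_k\llbracket x_1,\dots,x_d\rrbracket$ with $C_k=k$, using the Cohen--Gabber theorem \cite[Expos\'e VI, 2.1.1]{ILO14}. Let $\Tr$ and $\Nm$ be the trace and norm of $K/F$. Fix $0\ne g\in\n$ such that $R[1/g]$ is \'etale over $A[1/g]$.

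Lift a $p$-basis of $k$ to $C_k$. Let $A_\lambda$ run over the directed system of rings obtained from $A$ by adjoining, for some $q$, the $q$-th roots of $x_1,\dots,x_d$ and of finitely many of these lifts. The $A_\lambda$ are regular local rings and the transition maps are finite free. The $\n$-adic completion $A_\infty$ of their union is perfectoid, and
\[
A_\infty/\n^NA_\infty=\bigcup_\lambda A_\lambda/\n^NA_\lambda .
\]
Fix a generator $\Phi_\lambda$ of the $A_\lambda$-module $\Hom_A(A_\lambda,A)\cong A_\lambda$, and put $R_\lambda=R\otimes_AA_\lambda$. Base changes of $\Tr$ and $\Phi_\lambda$ are denoted by the same symbols.
\end{notation}

The ring $B'$ of Lemma \ref{enlarge} can be made into an $R\otimes_AA_\infty$-algebra by choosing roots. If $B$ is any $R\otimes_AA_\infty$-algebra and $\phi\in\Hom_R(B,R)$, duality gives $R_\lambda$-linear maps
\begin{equation}\label{philambda}
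\phi_\lambda\colon B\to R_\lambda\qquad\text{with}\qquad\Phi_\lambda\circ\phi_\lambda=\phi .
\end{equation}
Explicitly, $\phi_\lambda(b)=\sum_i\phi(e_ib)\otimes e_i^*$, where $(e_i)$ and $(e_i^*)$ are $A$-bases of $A_\lambda$ with $\Phi_\lambda(e_ie_j^*)=\delta_{ij}$. So if $\fra$ is $\phi$-compatible, then $\phi_\lambda((\fra B)\perfd)\subset\fra R_\lambda$.

\section{Test elements and finiteness}

In this section, we prove Theorem A. The test element comes from the coordinates of $\phi_\lambda(1)^2$.

\begin{theorem}\label{testelement}
Let $(R,\phi)$ be a pair with $R$ a domain and $\phi\ne0$. The intersection of the nonzero $\phi$-compatible primes of $R$ is nonzero.
\end{theorem}
\begin{proof}
We may assume that $d\ge1$. Replacing $\phi$ by some $\phi(b\cdot-)$ and applying Lemma \ref{enlarge} can only add compatible primes. So we may assume that $r=\phi(1)\ne0$ and that the maps \eqref{philambda} are defined. Put $h_\lambda=\phi_\lambda(1)$, and let $\frc_\lambda\subset R$ be the ideal generated by the coordinates of $h_\lambda^2$ in an $R$-basis of $R_\lambda$.

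\emph{Step 1: there is $N_0$ such that $\frc_\lambda\not\subset\n^{N_0}R$ for all $\lambda$.}
Choose $c\in R$ and $N$ with $\Tr(cr)\notin\n^N$, and let $N_0=2(N+d)$. Let $\nu$ be the order valuation of $A_\lambda$, scaled so that $\nu(x_i)=1$ and extended to an algebraic closure $\bar F\supset A_\lambda$. Looking at monomials in the roots of the $x_i$, we see that elements of $A_\lambda$ of value at least $N+d$ lie in $\n^NA_\lambda$. Suppose that $h_\lambda^2\in\n^{N_0}R_\lambda$. Then $\nu((\tau\otimes1)(ch_\lambda))\ge N+d$ for every $F$-embedding $\tau\colon K\to\bar F$. Summing over $\tau$ gives $\Tr(ch_\lambda)\in\n^NA_\lambda$, and applying $\Phi_\lambda$ gives $\Tr(cr)\in\n^N$, a contradiction.

\emph{Step 2: if $\q\neq0$ is a $\phi$-compatible prime with $g\notin\q$, then for each $N$ we have $\frc_\lambda\subset\q+\n^NR$ for all large $\lambda$.}
As $R$ is unramified over $A$ at $\q$, there is $f\in\q\cap A$ with $f\notin\q^2R_\q$. Thus $(\q^2:f)\subset\q$. Fix $M$. By Proposition \ref{facts}(b),
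\[
f\equiv\sum_j\eps_j\eps_j'\pmod{\n^MA_\infty}\qquad\text{with }\eps_j,\eps'_j\in(fA_\infty)\perfd .
\]
For large $\lambda$, there are $t_j,t_j'\in A_\lambda$ congruent to $\eps_j,\eps'_j$ modulo $\n^MA_\infty$, and then $f\equiv\sum t_jt_j'$ modulo $\n^MA_\lambda$. The image of $\eps_j$ lies in $(\q B)\perfd$, so
\[
t_jh_\lambda=\phi_\lambda(t_j)\in(\q+\n^MR)R_\lambda ,
\]
and likewise for $t_j'$. Multiplying and summing gives $f\frc_\lambda\subset\q^2+\n^MR$. If $M$ is large compared to $N$, the Artin--Rees lemma yields $\frc_\lambda\subset(\q^2:f)+\n^NR$.

\emph{Step 3.} Let $\q_1,\dots,\q_s$ be primes as in Step 2. By Artin--Rees for $R/\bigcap\q_i\subset\bigoplus R/\q_i$, we have $\bigcap(\q_i+\n^NR)\subset\bigcap\q_i+\n^{N_0}R$ for large $N$. Steps 1 and 2 now show that $\bigcap\q_i\not\subset\n^{N_0}R$. By Chevalley's lemma, a downward directed family of ideals of $R$ with zero intersection has a member inside $\n^{N_0}R$. Hence some $c'\neq0$ lies in all the primes of Step 2, and $gc'$ lies in every nonzero $\phi$-compatible prime.
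\end{proof}

\begin{corollary}[{cf.\ \cite{KM09,Sch09}}]\label{finiteness}
For any pair $(R,\phi)$, the set $\Sigma$ of $\phi$-compatible primes not containing $\phi(B)$ is finite. So is the set of uniformly compatible primes not containing $\sigma(R)$.
\end{corollary}
\begin{proof}
If $\Sigma$ is infinite, let $Z\subset\Spec R$ be minimal among the closed sets meeting $\Sigma$ in an infinite set. Then $Z=V(\p)$ for a prime $\p$, and $\p$ is the intersection of the members of $\Sigma\cap Z$. Hence $\p$ is $\phi$-compatible and the induced pair $(R/\p,\bar\phi)$ has $\bar\phi\ne0$. By Theorem \ref{testelement}, $(\Sigma\cap Z)\setminus\{\p\}$ lies in a proper closed subset of $Z$, a contradiction. The second statement follows because $\sigma(R)$ is the sum of finitely many ideals $\phi(B)$.
\end{proof}

\section{Connection with klt singularities}

In this section, we prove Theorem B. We assume that $R$ is normal and is not a field, and we keep Notation \ref{tower}.

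\subsection{Discrepancies}

We take the ramification divisor of $R$ over $A$ as $K_R$, and write $\omega^{(j)}=R(jK_R)\subset K$. Thus
\[
\omega=\omega^{(1)}=\{w\in K\mid\Tr(wR)\subset A\}\supset R .
\]
Replacing $g$ by a power, we assume that $g\in\omega^{(-1)}$.

\begin{definition}
A \emph{divisorial valuation} over $R$ is $v=c\ord_E$, where $c>0$ and $E$ is a prime divisor on a normal scheme $Y$, proper and birational over $\Spec R$. Let $K_Y$ be the canonical divisor that agrees with $K_R$, and put $\ell(v)=c(1+\ord_EK_Y)$. The boundaries on $R$ are the divisors $\Delta=\frac1m\Div\theta-K_R$ with $m\geq1$ and $0\ne\theta\in\omega^{(-m)}$. The log discrepancy and the multiplier ideal of $(R,\Delta)$ are
\[
a_\Delta(v)=\ell(v)-\tfrac1mv(\theta),\qquad \sJ(R,\Delta)=\{r\in R\mid v(r)+a_\Delta(v)>0\text{ for all }v\},
\]
and $(R,\Delta)$ is klt if $\sJ(R,\Delta)=R$. As in \cite{dFH09}, we set
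\[
a_m(v)=\ell(v)-\tfrac1mv(\omega^{(-m)}),\qquad a_R(v)=\sup_ma_m(v)=\sup_\Delta a_\Delta(v).
\]
\end{definition}

Here the value of an ideal is the least value of its elements. We have $a_m\le a_{m'}$ if $m$ divides $m'$, and
\begin{equation}\label{ginJ}
v(g)+a_m(v)\ge\ell(v).
\end{equation}
The restriction $u=v|_F$ is a divisorial valuation over $A$, and its extensions to finite extensions of $F$ are again divisorial. We write $\ell_A(u)>0$ for its log discrepancy over the regular ring $A$.

\begin{lemma}\label{valuations}
Let $v$ be a divisorial valuation over $R$ and $u=v|_F$.
\begin{enumerate}
\item Let $\Tr_v\colon K_v\to F_u$ be the trace on completions. There is $\zeta\in K_v^\times$ with
\[
u(\Tr_v\zeta)-v(\zeta)=\ell(v)-\ell_A(u).
\]
In particular, $\ell(v)\ge\ell_A(u)>0$.
\item For $t\in A_\lambda$ we have $u(\Phi_\lambda(t))+\ell_A(u)\ge\min_{u'}u'(t)$, where $u'$ runs over the extensions of $u$ to $\Frac A_\lambda$.
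\item For $0\ne t\in A$ we have $u(t)\le\ord_\n(t)\,\ell_A(u)$. In particular, $v(g)\le\ord_\n(g)\,\ell(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sO$ be the valuation ring of $u$, with uniformizer $\pi$. Once $\omega_A$ is identified with $A$, the canonical module of $\sO$ is $\pi^{-\kappa}\sO$, where $\ell_A(u)=(1+\kappa)u(\pi)$. The integral closure $W$ of $\sO$ in a finite extension of $F$ is finite over $\sO$, and its canonical module is $\Hom_\sO(W,\pi^{-\kappa}\sO)$.

(a) Scale $v$ to have value group $\Z$. Let $e=u(\pi)$ and let $\delta$ be the value of the different. Then $\ell(v)=1+e\kappa+\delta$, so $\ell(v)-\ell_A(u)=\delta+1-e$. By the definition of the different, $\Tr_v$ maps $\{v\ge e-1-\delta\}$ onto $\widehat\sO$ and maps $\{v\ge e-\delta\}$ into $\pi\widehat\sO$. So some $\zeta$ of value $e-1-\delta$ has unit trace. Finally, $u(\Tr_v\zeta)\ge v(\zeta)$ because the conjugates of $\zeta$ all have the same value.

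(b) Scale $u$ so that $u(\pi)=1$, and take $W$ inside $\Frac A_\lambda$. Since $A_\lambda$ is regular, the generator $\Phi_\lambda$ of its canonical module has no poles on normal birational models. That is, $\Phi_\lambda(W)\subset\pi^{-\kappa}\sO$. If $j=\lfloor\min u'(t)\rfloor$, then $t\in\pi^jW$, and so $u(\Phi_\lambda(t))+\ell_A(u)\ge j+1$.

(c) An effective $\Q$-divisor of multiplicity at most $1$ on a regular scheme is log canonical \cite[2.10]{Kol13}.
\end{proof}

\subsection{The main estimate}

We need two results of Bhatt and Scholze. For an algebra $S$ over a ring $D$, call $\xi\in S\otimes_DS$ \emph{balanced} if $(b\otimes1)\xi=(1\otimes b)\xi$ for all $b\in S$.

\begin{theorem}[{\cite[Theorem 10.9, Corollary 8.12]{BS22}}]\label{almost}
Let $D$ be a perfectoid ring, $g\in D$, and $S$ a finite, finitely presented $D$-algebra.
\begin{enumerate}
\item If $S[1/g]$ is \'etale over $D[1/g]$, then for every $N$, the algebra $S\perfd/p^N$ is almost finite projective and almost unramified over $D/p^N$ with respect to $(gD)\perfd$.
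\item If $S\to S'$ is finite and becomes an isomorphism after inverting $g$, then $S\perfd$ is the fiber product of $S'\perfd$ and $(S/g)\perfd$ over $(S'/g)\perfd$.
\end{enumerate}
\end{theorem}

Part (a) has the following concrete meaning \cite[Lemma 2.4.15, Proposition 3.1.4]{GR03}. For each $\eps\in(gD)\perfd$, multiplication by $\eps$ on $S\perfd/p^N$ factors through a finite free $D/p^N$-module, and $\eps$ is the image of a balanced tensor under the multiplication map. Almost purity over a Noether normalization was used to compute test ideals in \cite{CLM22}. Here we use it to turn $\phi$ into maps $\omega\to B/\n^NB$, which play the role of anticanonical sections.

\begin{theorem}\label{estimate}
Let $(R,\phi)$ be a pair, let $y\in B$ satisfy $y^q=f$ with $0\ne f\in R$, and let $r=\phi(y)$. For every $m\ge1$ and every divisorial valuation $v$ over $R$,
\[
v(r)+\ell(v)\ge\frac{v(f)}q+\frac{v(\omega^{(1-m)})}m .
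\]
\end{theorem}
\begin{proof}
We may assume that $r\ne0$. Until Step 5 we assume that $v$ is centered at $\m$. Let $u=v|_F$, so that $u(\n)>0$.

\emph{Step 1: setup.}
If $R$ has characteristic $0$, replace $g$ by $p\Nm(f)g$ for the length of this proof. Fix a power $s$ of $p$. By Lemma \ref{enlarge}, we may assume that $B$ is an $R\otimes_AA_\infty$-algebra containing an element $z$ with $z^s=g$. Put $R'=R[Y,Z]/(Y^q-f,Z^s-g)$ in characteristic $0$, and $R'=R$ in characteristic $p$. In both cases $R'$ is finite over $A$ and \'etale after inverting $g$, and $(R'\otimes_AA_\infty)\perfd$ contains roots of $f$ and $g$ that map to $y$ and $z$. Restricting $\phi$, we may assume that
\[
B=(R'\otimes_AA_\infty)\perfd .
\]
Let $x=yz^{s-1}$, so that $\phi(zx)=gr$. For each extension $v'$ of $u$ to $K$, put
\[
\mu(v')=\tfrac1qv'(f)+\big(1-\tfrac1s\big)u(g)+\tfrac1mv'(\omega^{(1-m)}).
\]
Fix $0\ne w\in R$. In Steps 2 and 3 we show that
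\begin{equation}\label{goal}
u(\Tr(wgr))+\ell_A(u)\ge M,\qquad\text{where }M=\min_{v'}\big(v'(w)+\mu(v')\big).
\end{equation}

Let $\omega^{\otimes m}$ be the tensor power over $R$. The $A$-linear maps $\omega^{\otimes m}\to A$ are the maps $w_1\otimes\dots\otimes w_m\mapsto\Tr(\theta w_1\cdots w_m)$ with $\theta\in\omega^{(1-m)}$. Applying Artin--Rees to a presentation of $\omega^{\otimes m}$, we find $c_0$ such that, for all $N>c_0$, every $A$-linear map $\omega^{\otimes m}\to A/\n^N$ agrees with one of these modulo $\n^{N-c_0}$. Fix an $F$-basis of $K$ contained in $R$, with discriminant $\delta\in A$. Choose $N>c_0$ so that
\begin{equation}\label{choiceN}
(N-c_0)u(\n)-u(\delta)\quad\text{exceeds $M$ and all the }v'(\omega^{(1-m)}).
\end{equation}
A bar will denote reduction modulo $\n^N$. Note that $p^N\in\n^N$.

\emph{Step 2: maps out of $\omega$.}
Let $I=(gA_\infty)\perfd$ and $\eps,\eps'\in I$. By Theorem \ref{almost}(a), there are $\bar A_\infty$-linear maps $T_j\colon\bar B\to\bar A_\infty$ and elements $b_j\in\bar B$ with $\eps b=\sum_jT_j(b)b_j$ for all $b\in\bar B$. There is also a balanced $\xi\in\bar B\otimes_{\bar A_\infty}\bar B$ that multiplies to $\eps'$. Then
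\[
\eps\eps'b=\sum_j(T_j\otimes1)\big((1\otimes bb_j)\xi\big),
\]
and the tensors on the right are balanced. Now $z\in(gB)\perfd$, so its image in $\bar B$ lies in $I\bar B=I^2\bar B$. Changing notation, we may therefore write
\[
z=\sum_j(T_j\otimes1)(\xi_j)\quad\text{in }\bar B,
\]
for finitely many linear maps $T_j\colon\bar B\to\bar A_\infty$ and balanced tensors $\xi_j=\sum_i\alpha_{ij}\otimes\alpha'_{ij}$. As the $\xi_j$ are balanced, $zx=\sum_{i,j}T_j(x\alpha_{ij})\alpha'_{ij}$.

Choose $\lambda$ so large that all the $T_j(x\alpha_{ij})$ lie in $\bar A_\lambda$, and that
\begin{equation}\label{balanced}
\sum_ic\alpha_{ij}\otimes\alpha'_{ij}=\sum_i\alpha_{ij}\otimes c\alpha'_{ij}\quad\text{in }\bar B\otimes_{\bar A_\lambda}\bar B
\end{equation}
for all $j$ and all $c\in R$. This is possible because $R$ is finite over $A$ and $\bar B\otimes_{\bar A_\infty}\bar B$ is the colimit of the rings $\bar B\otimes_{\bar A_\lambda}\bar B$. Using \eqref{philambda}, define
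\[
H_j\colon\omega\to\bar B,\qquad H_j(w')=\sum_i\Tr\big(w'\phi_\lambda(\alpha'_{ij})\big)\,\alpha_{ij}.
\]
Since $\phi_\lambda$ is $R_\lambda$-linear, \eqref{balanced} shows that $H_j$ is $R$-linear. Let $h_j\in B$ lift $H_j(1)$, and let $\Theta=\Tr(w\phi_\lambda(zx))\in A_\lambda$. Then $\Phi_\lambda(\Theta)=\Tr(wgr)$, while in $\bar A_\infty$ we have
\begin{equation}\label{Theta}
\Theta=\sum_{i,j}T_j(x\alpha_{ij})\Tr\big(w\phi_\lambda(\alpha'_{ij})\big)=\sum_jT_j\big(xH_j(w)\big)=\sum_jT_j(xwh_j).
\end{equation}
By Lemma \ref{valuations}(b), \eqref{goal} will follow if $u'(\Theta)\ge M$ for every extension $u'$ of $u$ to $\Frac A_\lambda$.

\emph{Step 3: evaluation at a point.}
Let $L$ be the completed algebraic closure of $F_u$. Write $u$ for its valuation, $\sO_L$ for its valuation ring and $\m_L$ for the maximal ideal. Choose an $A$-embedding $A_\lambda\to\sO_L$ inducing $u'$. As $u(\n)>0$, it extends to a map $\chi\colon A_\infty\to\sO_L$. Fix $j$ and drop it from the notation. By \eqref{Theta} and \eqref{choiceN}, it is enough to show that $\chi(T(xwh))$, which is defined modulo $\n^N\sO_L$, has value at least $M$.

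Let $X$ be the finite set of $A$-algebra maps $\rho\colon R'\to\sO_L$. Each extends uniquely to a map $\rho\colon B\to\sO_L$ over $\chi$. The finite map $R'\otimes_A\sO_L\to\sO_L^X$ is an isomorphism after inverting $g$. A reduced $\sO_L/g$-algebra is killed by $\m_L$, so by Theorem \ref{almost}(b) the kernel and cokernel of
\[
B_L:=B\ctensor_{A_\infty}\sO_L=(R'\otimes_A\sO_L)\perfd\longrightarrow\sO_L^X
\]
are killed by $\m_L$. Fix $0\ne\eta\in\m_L$. Since $\m_L=\m_L^2$ and $\sO_L^X$ is free, multiplication by $\eta$ on $B_L$ factors linearly through this map. Base changing $T$ along $\chi$, we get $t_\rho\in\sO_L$ with
\begin{equation}\label{trho}
\eta\,\chi(T(b))\equiv\sum_{\rho\in X}t_\rho\,\rho(b)\pmod{\n^N\sO_L}\qquad\text{for all }b\in B.
\end{equation}

Fix $b\in B$. Since $H$ is $R$-linear, the formula $T(bH(w_1)\cdots H(w_m))$ defines an $A$-linear map $\omega^{\otimes m}\to\bar A_\infty$. The target is free over $A/\n^N$. So by the choice of $c_0$, there are finitely many $\gamma_i\in A_\infty$ and $\theta_i\in\omega^{(1-m)}$ such that
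\[
T(bch^m)\equiv\sum_i\gamma_i\Tr(\theta_ic)\pmod{\n^{N-c_0}}\qquad\text{for all }c\in R .
\]
Let $\tau$ run over the $F$-embeddings $K\to L$, and write $\rho\mid\tau$ if $\rho$ and $\tau$ agree on $R$. Multiplying by $\eta$ and using \eqref{trho}, we obtain
\[
\sum_\tau\tau(c)\Big(\sum_{\rho\mid\tau}t_\rho\rho(b)\rho(h)^m-\eta\sum_i\chi(\gamma_i)\tau(\theta_i)\Big)\in\n^{N-c_0}\sO_L .
\]
Let $c$ run over our basis of $K$. By Cramer's rule, each bracket has value at least $(N-c_0)u(\n)-u(\delta)$. Writing $v_\tau=u\circ\tau$, we deduce from \eqref{choiceN} that
\[
u\Big(\sum_{\rho\mid\tau}t_\rho\rho(b)\rho(h)^m\Big)\ge v_\tau(\omega^{(1-m)}).
\]
This holds for all $b\in B$, hence for all $b\in B_L$ by linearity and continuity. The image of $B_L$ contains $\m_L\sO_L^X$, so $u(t_\rho\rho(h)^m)\ge v_\tau(\omega^{(1-m)})$ for each $\rho\mid\tau$. As $u(t_\rho)\ge0$, it follows that
\[
u(t_\rho\rho(h))\ge\tfrac1mv_\tau(\omega^{(1-m)}).
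\]
Also $u(\rho(x))=\frac1qv_\tau(f)+(1-\frac1s)u(g)$. Thus $u(t_\rho\rho(xwh))\ge v_\tau(w)+\mu(v_\tau)\ge M$ for all $\rho$. By \eqref{trho}, $\eta\,\chi(T(xwh))$ has value at least $M$. Letting $u(\eta)\to0$ completes the proof of \eqref{goal}.

\emph{Step 4: isolating $v$.}
Multiplying $w$ by an element of $F^\times$ shifts both sides of \eqref{goal} equally, so \eqref{goal} holds for all $w\in K^\times$. Take $\zeta$ as in Lemma \ref{valuations}(a). By weak approximation, choose $w$ such that $wgr$ is very close to $\zeta$ at $v$, and very close to $0$ at the other extensions of $u$. Since $\Tr=\sum_{v'}\Tr_{v'}$, the left side of \eqref{goal} is then $v(wgr)+\ell(v)$, and the right side is $v(w)+\mu(v)$. Hence $v(gr)+\ell(v)\ge\mu(v)$. Letting $s\to\infty$ proves the theorem for $v$.

\emph{Step 5: other centers.}
Let $v=\ord_E$ be a valuation not centered at $\m$. We may assume that $E$ lies on a model $Y$ where $\m\sO_Y$ and $\omega^{(1-m)}\sO_Y$ are invertible. By properness, $E$ meets $V(\m\sO_Y)$, and a generic point of the intersection has codimension $2$ in $Y$. Apply resolution of excellent surfaces to the local ring at that point. After changing $Y$, we get a regular point $P\in E$ of codimension $2$ and a component $E'$ of $V(\m\sO_Y)$ crossing $E$ transversally at $P$, such that $K_Y$, $\Div r$, $\Div f$ and the divisor of $\omega^{(1-m)}\sO_Y$ are supported on $E\cup E'$ near $P$. The monomial valuation with weights $(n,1)$ along $(E,E')$ is divisorial and centered at $\m$. Each term of our inequality for this valuation is $n$ times the term for $\ord_E$ plus the term for $\ord_{E'}$. Divide by $n$ and let $n\to\infty$.
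\end{proof}

Since $g\,\omega^{(1-m)}\subset\omega^{(-m)}$, the theorem gives, for all $m$ and $v$,
\begin{equation}\label{uniform}
v(r)+a_m(v)\ge\frac{v(f)}q-\frac{v(g)}m ,\qquad\text{and hence}\qquad v(r)+a_R(v)\ge\frac{v(f)}q .
\end{equation}

\begin{corollary}[{cf.\ \cite[Theorem B]{Fay25}, \cite[Remark 5.7]{CFM26}}]\label{centers}
If $a_R(v)\le0$, then the center of $v$ and the ideal $\{r\in R\mid v(r)+a_R(v)>0\}$ are uniformly compatible. If $R$ is perfectoid pure, then $a_R(v)\ge0$ for all $v$.
\end{corollary}
\begin{proof}
If $f$ lies in either ideal, then $v(f)>0$, so \eqref{uniform} puts $r$ in both. Now use Lemma \ref{roots}. For the last statement, take $y=f=r=1$.
\end{proof}

If $R$ is $\Q$-Gorenstein, then $a_R$ is the usual log discrepancy, and intersecting these ideals shows that $\sJ(R,0)$ is uniformly compatible.

\subsection{Construction of a boundary}

The next lemma stands in for Bertini's theorem.

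\begin{lemma}\label{bertini}
For all $m\ge1$ and $\eps>0$, there is a boundary $\Delta$ such that $a_\Delta(v)\ge a_m(v)-\eps\ell(v)$ for all $v$.
\end{lemma}
\begin{proof}
Let $\theta_0,\dots,\theta_n$ generate $\frb=\omega^{(-m)}\subset R$, and put $\theta(T)=\sum\theta_iT^i$. Its norm $G(T)\in A[T]$ is nonzero, and is divisible by $\theta(T)$ in $R[T]$. Let $\nu$ be the least $\n$-adic order of a coefficient of $G$. The image of $G$ in $(\n^\nu/\n^{\nu+1})[T]$ has finitely many zeros in $\bar k$. There are monic polynomials in $C_k[T]$ of arbitrarily large degree $M$ whose reductions are separable and avoid these zeros. Indeed, take a product of linear factors if $k$ is infinite, and lift an irreducible polynomial if $k$ is finite. Let $c_1,\dots,c_M$ be the roots of such a polynomial in a finite unramified extension $C'$ of $C_k$. Each $G(c_j)$ has order $\nu$ in the regular local ring $A'=A\otimes_{C_k}C'$. By symmetry, $\vartheta=\prod_j\theta(c_j)$ is an element of $\frb^M\subset\omega^{(-mM)}$, and it is nonzero.

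Extend a divisorial valuation $v$ to a field containing $K$ and $A'$. As $A'$ is \'etale over $A$, the restriction of $v$ to $A'$ has log discrepancy $\ell_A(v|_F)$. So Lemma \ref{valuations} gives
\[
v(\theta(c_j))\le v(G(c_j))\le\nu\,\ell(v).
\]
Any $n+1$ of the $c_j$ have unit Vandermonde determinant, so $v(\theta(c_j))=v(\frb)$ for all but at most $n$ values of $j$. Therefore $v(\vartheta)\le Mv(\frb)+n\nu\ell(v)$. The boundary $\Delta=\frac1{mM}\Div\vartheta-K_R$ works as soon as $n\nu\le\eps mM$.
\end{proof}

\begin{theorem}\label{multiplier}
There is a boundary $\Delta$ such that $\sJ(R,\Delta)$ is nonzero and uniformly compatible. In particular, if $0$ and $R$ are the only uniformly compatible ideals, then $R$ is of klt type.
\end{theorem}
\begin{proof}
Let $J$ be the set of $r\in R$ for which there are $m\ge1$ and $\eps>0$ with
\[
v(r)+a_m(v)\ge\eps\ell(v)\qquad\text{for all }v .
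\]
We may always replace $m$ by a multiple, so $J$ is an ideal. It contains $g$ by \eqref{ginJ}.

To see that $J$ is uniformly compatible, let $0\ne f\in J$, $y^q=f$ and $r=\phi(y)$. Add $\frac1q$ times the inequality $v(f)+a_m(v)\ge\eps\ell(v)$ to the first inequality of \eqref{uniform}. By Lemma \ref{valuations}(c),
\[
v(r)+\Big(1+\frac1q\Big)a_m(v)\ge\Big(\frac\eps q-\frac{\ord_\n(g)}m\Big)\ell(v).
\]
The coefficient on the right is positive once $m$ is replaced by a large multiple. Since $v(r)\ge0$, we get $r\in J$, and Lemma \ref{roots} applies.

We next claim that
\begin{equation}\label{largest}
\sJ(R,\Delta'+t\Div g)\subset J\qquad\text{for every boundary $\Delta'$ and rational $t>0$.}
\end{equation}
Indeed, choose $m$ with $a_{\Delta'}\le a_m$. If $r$ lies in the left side, then $v(r)+a_m(v)\ge tv(g)$ for all $v$. Adding $t$ times \eqref{ginJ} gives $v(r)+(1+t)a_m(v)\ge t\ell(v)$, so $r\in J$.

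Finally, choose $m$ and $\eps$ that work for a finite set of generators of $J$. By Lemma \ref{bertini}, there is a boundary $\Delta'$ with $a_{\Delta'}\ge a_m-\frac\eps2\ell$. Let $\Delta=\Delta'+t\Div g$ with $t$ rational and $0<t\ord_\n(g)<\frac\eps2$. Then $a_\Delta>a_m-\eps\ell$, so $J\subset\sJ(R,\Delta)$. Equality holds by \eqref{largest}.
\end{proof}

\begin{remark}
If log resolutions exist over $R$, then $\sJ(R,\Delta')=\sJ(R,\Delta'+t\Div g)$ for small $t$. By \eqref{largest}, $J$ is then the largest of the ideals $\sJ(R,\Delta')$, which is how the multiplier ideal of \cite{dFH09} is characterized.
\end{remark}

\section{Depth}

In this section, we prove Theorem C by descending a relation from the absolute integral closure to an arbitrary perfectoid algebra. We assume that $R$ is normal. Let $R^+$ be its absolute integral closure and $P$ the $p$-adic completion of $R^+$. We use three known results.

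\begin{enumerate}
\item Every system of parameters of $R$ is a regular sequence on $P$. See \cite[Corollary 5.17]{Bha20}, and \cite{HH92} in characteristic $p$.
\item Since $R$ is normal, two maps from $R^+$ to a domain that agree on $R$ differ by an $R$-automorphism of $R^+$ \cite[V, \S2, no.~3]{Bou}.
\item Every perfectoid ring $D$ has a $p$-complete arc cover $D\to W$ where $W$ is a product of $p$-complete valuation rings with algebraically closed fraction fields \cite[Lemma 2.2.3]{CS24}. We call this a \emph{standard cover}. The \v Cech complex
\[
0\to D\to W\xrightarrow{\ \partial\ }W\ctensor_DW\xrightarrow{\ \partial\ }W\ctensor_DW\ctensor_DW\to\cdots
\]
is exact \cite[Proposition 8.10]{BS22}, and its terms are perfectoid.
\end{enumerate}

\begin{lemma}\label{descent}
Let $f,x$ be part of a system of parameters of $R$, and let $z\in R\cap(f,x)P$. If $B$ is a perfectoid $R$-algebra and $y\in B$ satisfies $y^q=f$, then $y^3z\in(f,x)B$.
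\end{lemma}
\begin{proof}
In a reduced $B$-algebra, an element killed by $f$ is killed by $y$. It follows that for a standard cover $D\to W$ of a perfectoid $B$-algebra $D$,
\begin{equation}\label{divide}
y\cdot(D\cap fW)\subset fD .
\end{equation}
Indeed, if $c\in W$ and $fc\in D$, then $f\partial c=0$, so $\partial(yc)=0$ and $yc\in D$.

Write $z=f\alpha+x\beta$ in $P$. An $R$-automorphism $\tau$ of $R^+$ extends to $P$, and
\[
x(\tau\beta-\beta)=-f(\tau\alpha-\alpha).
\]
So $\tau\beta-\beta\in fP$ by (a).

Let $B\to W$ be a standard cover and $W_1=W\ctensor_BW$. The map from $R$ to each factor of $W$ extends to $R^+$ and then to $P$. This gives a map $P\to W$, through which we view $\alpha$ and $\beta$ as elements of $W$. If $W_1\to V$ is a map to a $p$-complete valuation ring, the two induced maps $P\to V$ differ by some $\tau$, by (b) and continuity. Hence $\partial\beta$ maps into $fV$. Thus $\partial\beta$ becomes divisible by $f$ in a standard cover of $W_1$, and \eqref{divide} gives $y\,\partial\beta=f\gamma$ with $\gamma\in W_1$.

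Now $f\partial\gamma=0$, so $\partial(y\gamma)=0$, and $y\gamma=\partial\gamma'$ for some $\gamma'\in W$. The element $\beta_0=y^2\beta-f\gamma'$ satisfies $\partial\beta_0=0$, so it lies in $B$. Finally,
\[
y^2z-x\beta_0=f(y^2\alpha+x\gamma')\in B\cap fW,
\]
and \eqref{divide} gives $y^3z-xy\beta_0\in fB$.
\end{proof}

\begin{theorem}[{cf.\ \cite{Ale08,Kol11,PS14}}]\label{depth}
Every prime $\q\subset R$ with $\depth R_\q<\min(3,\dim R_\q)$ is uniformly compatible.
\end{theorem}
\begin{proof}
As $R$ is $S_2$, we have $\depth R_\q=2$ and $\dim R_\q\ge3$. Let $(R,\phi)$ be a pair, and let $y\in B$ satisfy $y^q=f$ with $0\ne f\in\q$. Choose $x,t\in\q$ such that $f,x,t$ is part of a system of parameters. Then $f,x$ is a regular sequence on $R$, so $\q$ is an associated prime of $R/(f,x)$. Write $\q=((f,x):z)$ with $z\in R$. Since $tz\in(f,x)$ and $f,x,t$ is regular on $P$, we have $z\in(f,x)P$.

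By Proposition \ref{facts}(d) and the proof of Lemma \ref{enlarge}, we may enlarge $B$ and assume that $y=y_1^{p^2}$ for some $y_1\in B$. Lemma \ref{descent} applied to $y_1$ gives $yz\in(f,x)B$. Therefore $\phi(y)z\in(f,x)$, that is, $\phi(y)\in\q$. We conclude by Lemma \ref{roots}.
\end{proof}

\section{Splitting prime}

In this section, we prove Theorem D and show that its depth bound cannot be improved.

\subsection{The minimal center}
Let $R$ be perfectoid pure. Sums of uniformly compatible ideals are uniformly compatible \cite[\S2.4]{Fay25}, so there is a largest proper one, $\upbeta(R)$.

\begin{theorem}\label{minimal}
If $R$ is perfectoid pure, then $R/\upbeta(R)$ is a normal domain of klt type and satisfies $S_3$.
\end{theorem}
\begin{proof}
Let $\bar R=R/\upbeta(R)$. Every pair on $R$ descends to $\bar R$. So $\bar R$ is perfectoid pure, and the preimage of a uniformly compatible ideal of $\bar R$ is uniformly compatible. By maximality, $0$ and $\bar R$ are the only such ideals. Hence $\bar R$ is a normal domain \cite[Theorem C]{Fay25}. If it is a field there is nothing more to prove. Otherwise it is of klt type by Theorem \ref{multiplier} and satisfies $S_3$ by Theorem \ref{depth}.
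\end{proof}

\subsection{Examples}
Let $n\ge2$ be a multiple of $p-1$. Let $\zeta$ be a primitive $p$-th root of unity, and let $G=\langle\zeta\rangle$ act by multiplication on the lattice $M=\Z[\zeta]^{n/(p-1)}$ of rank $n$. Then $G$ acts on the group ring $\Z_p[M]$ and preserves the maximal ideal generated by $p$ and the augmentation ideal. Let $(S,\n)$ be the completion at this ideal, so that $S\cong\Z_p\llbracket t_1,\dots,t_n\rrbracket$, and put
\[
R=S^G .
\]
This is a normal domain of dimension $n+1$, and it is the completion of $R_0=\Z_p[M]^G$ at a maximal ideal. Parts (c) and (d) below are classical facts about wild quotients (cf.\ \cite{ES80,Fog81,Lor06}). The new point is (b).

\begin{theorem}\label{examples}
With this notation:
\begin{enumerate}
\item $R$ is perfectoid pure;
\item $0$ and $R$ are its only uniformly compatible ideals;
\item $R$ is not a splinter, and it is quasi-Gorenstein if $n$ is even;
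\item $\depth R=3$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $V=\Z_p[p^{1/p^\infty}]$ and $B_0=V[M[1/p]]^G$. As $G$ permutes the monomials, $B_0$ is free over $V$ on the orbit sums, and
\[
B_0/p=V/p\otimes_{\F_p}\F_p[M[1/p]]^G .
\]
The second factor is perfect, so Frobenius induces an isomorphism $B_0/p^{1/p}\to B_0/p$. Hence the $p$-adic completion of $B_0$ is perfectoid \cite[Lemma 3.10]{BMS18}, and so is its completion $B$ along the maximal ideal $\m\cap R_0$. Choose a $\Z_p$-linear map $V\to\Z_p$ sending $p^{1/p}$ to $1$. Applying it to coefficients and discarding the monomials outside $M$ defines an $R_0$-linear map $B_0\to R_0$. Its completion is a map $\phi\colon B\to R$ with
\[
\phi(p^{1/p})=1 .
\]

(b) Let $\fra$ be uniformly compatible and $0\ne f\in\fra$. Form $S_\infty$ from the regular ring $S$ as in Notation \ref{tower}. It is the $\n$-adic completion of a free $S$-module. Let $I=(fS_\infty)\perfd$. If $I\subset\n S_\infty$, then the inclusions $I\subset I^2+p^NS_\infty$ force $f\in\bigcap_N\n^NS_\infty=0$. So some $\eps\in I$ has a unit coordinate, and there is an $S$-linear map $\psi\colon S_\infty\to S$ with $\psi(\eps)=1$. Let $\Tr_G\colon S\to R$ be the sum over $G$. Compatibility with $\Tr_G\circ\psi$ gives $p=\Tr_G(1)\in\fra$. Then $p^{1/p}\in(\fra B)\perfd$, and compatibility with the map $\phi$ of (a) gives $1\in\fra$.

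(c) The fixed scheme of $G$ in $\Spec S$ is $\Spec\Z_p[M/(1-\zeta)M]$, which is finite over $\Z_p$. It has codimension $n\ge2$, and $G$ acts freely outside it. So $R\subset S$ is \'etale in codimension one, and $\Tr_G$ generates the $S$-module $\Hom_R(S,R)$. Since $G$ acts trivially on $S/\n=\F_p$, we have $\Tr_G(S)\subset\m$. Thus $R\to S$ does not split.

For the same reason $\omega_R=\omega_S^G$. The module $\omega_S$ is generated by the invariant volume form of the torus $\Spec\Z_p[M]$, on which $G$ acts through its determinant on $M$. This determinant is trivial if $p$ is odd, and also if $p=2$ and $n$ is even.

(d) The basis of orbit sums shows that $R_0/p=\F_p[M]^G$. Invariants commute with the flat base change $R_0\to R$, so $R/p=(S/p)^G$. This ring is normal of dimension $n\ge2$, so its depth is at least $2$. The group $G$ acts freely on the punctured spectrum $U$ of $S/p$, and $H^0(U,\sO_U)=S/p$. The Hochschild--Serre spectral sequence gives an injection
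\[
H^1(G,S/p)\hookrightarrow H^1(U/G,\sO_{U/G})=H^2_\m(R/p).
\]
The constants are a $G$-equivariant direct summand of $S/p$, so the left side contains $H^1(G,\F_p)\ne0$. Therefore $\depth R/p=2$ and $\depth R=3$.
\end{proof}

\begin{remark}
Let $n$ be even. For a sufficiently large perfectoid big Cohen--Macaulay $R^+$-algebra, the BCM test ideal of $R$ is nonzero \cite[Theorem B]{BMP24b}. It is a proper ideal, because BCM-regular rings are splinters \cite{MS21}. By (b), it is not uniformly compatible, and it differs from the test ideal $\uptau(R)=R$ of \cite[\S6.3]{Fay25}.

For $p=n=2$, write $\Z_2[M]=\Z_2[s^{\pm1},t^{\pm1}]$. The invariants $x=s+s^{-1}$, $y=t+t^{-1}$ and $z=st+(st)^{-1}$ present $R$ as the hypersurface in the introduction.
\end{remark}

\begin{thebibliography}{BMP+24b}
\bibitem[AE05]{AE05} I.~Aberbach and F.~Enescu, \emph{The structure of $F$-pure rings}, Math. Z. \textbf{250} (2005).
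\bibitem[Ale08]{Ale08} V.~Alexeev, \emph{Limits of stable pairs}, Pure Appl. Math. Q. \textbf{4} (2008).
\bibitem[Bha20]{Bha20} B.~Bhatt, \emph{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.
\bibitem[BMP+24a]{BMP24a} B.~Bhatt, L.~Ma, Z.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron and J.~Witaszek, \emph{Perfectoid pure singularities}, arXiv:2409.17965.
\bibitem[BMP+24b]{BMP24b} \bysame, \emph{Test ideals in mixed characteristic: a unified theory up to perturbation}, arXiv:2401.00615.
\bibitem[BMS18]{BMS18} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018).
\bibitem[BS22]{BS22} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022).
\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1989.
\bibitem[CFM+26]{CFM26} H.~Cai, A.~Fayolle, L.~Ma, K.~Schwede, I.~Smirnov, K.~Tucker and J.~Waldron, \emph{Perfectoid pure and signature pairs}, arXiv:2610.22059.
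\bibitem[CLM+22]{CLM22} H.~Cai, S.~Lee, L.~Ma, K.~Schwede and K.~Tucker, \emph{Perfectoid signature, perfectoid Hilbert--Kunz multiplicity, and an application to local fundamental groups}, arXiv:2209.04046.
\bibitem[\v CS24]{CS24} K.~\v Cesnavi\v cius and P.~Scholze, \emph{Purity for flat cohomology}, Ann. of Math. \textbf{199} (2024).
\bibitem[dFH09]{dFH09} T.~de Fernex and C.~Hacon, \emph{Singularities on normal varieties}, Compos. Math. \textbf{145} (2009).
\bibitem[ES80]{ES80} G.~Ellingsrud and T.~Skjelbred, \emph{Profondeur d'anneaux d'invariants en caract\'eristique $p$}, Compos. Math. \textbf{41} (1980).
\bibitem[EH08]{EH08} F.~Enescu and M.~Hochster, \emph{The Frobenius structure of local cohomology}, Algebra Number Theory \textbf{2} (2008).
\bibitem[Fay25]{Fay25} A.~Fayolle, \emph{Centers of perfectoid purity}, arXiv:2504.15569.
\bibitem[Fog81]{Fog81} J.~Fogarty, \emph{On the depth of local rings of invariants of cyclic groups}, Proc. Amer. Math. Soc. \textbf{83} (1981).
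\bibitem[GR03]{GR03} O.~Gabber and L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.
\bibitem[HH92]{HH92} M.~Hochster and C.~Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. \textbf{135} (1992).
\bibitem[ILO14]{ILO14} L.~Illusie, Y.~Laszlo and F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque \textbf{363--364} (2014).
\bibitem[Kaw98]{Kaw98} Y.~Kawamata, \emph{Subadjunction of log canonical divisors, II}, Amer. J. Math. \textbf{120} (1998).
\bibitem[Kol11]{Kol11} J.~Koll\'ar, \emph{A local version of the Kawamata--Viehweg vanishing theorem}, Pure Appl. Math. Q. \textbf{7} (2011).
\bibitem[Kol13]{Kol13} \bysame, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.
\bibitem[KM09]{KM09} S.~Kumar and V.~B.~Mehta, \emph{Finiteness of the number of compatibly split subvarieties}, Int. Math. Res. Not. (2009).
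\bibitem[Lor06]{Lor06} M.~Lorenz, \emph{On the Cohen--Macaulay property of multiplicative invariants}, Trans. Amer. Math. Soc. \textbf{358} (2006).
\bibitem[MS21]{MS21} L.~Ma and K.~Schwede, \emph{Singularities in mixed characteristic via perfectoid big Cohen--Macaulay algebras}, Duke Math. J. \textbf{170} (2021).
\bibitem[PS14]{PS14} Z.~Patakfalvi and K.~Schwede, \emph{Depth of $F$-singularities and base change of relative canonical sheaves}, J. Inst. Math. Jussieu \textbf{13} (2014).
\bibitem[Sch09]{Sch09} K.~Schwede, \emph{$F$-adjunction}, Algebra Number Theory \textbf{3} (2009).
\bibitem[Sch10]{Sch10} \bysame, \emph{Centers of $F$-purity}, Math. Z. \textbf{265} (2010).
\bibitem[SS10]{SS10} K.~Schwede and K.~E.~Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. \textbf{224} (2010).
\end{thebibliography}

\end{document}
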